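\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uE}{{\underline{\E}}}
\newcommand{\ud}{{\underline{\delta}}}
\newcommand{\uz}{{\underline{\zeta}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\stF}{\mathcal{F}}
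\newcommand{\stZ}{\mathcal{Z}}
\newcommand{\alA}{\mathscr{A}}
\newcommand{\GCov}{G\textup{-Cov}}
\newcommand{\BG}{\textup{B}G}
\newcommand{\Hilb}{M\textup{-Hilb}^{\underline{m}}}
\newcommand{\sm}{\textup{sm}}
\newcommand{\iso}{\xrightarrow{\ \simeq\ }}

\begin{document}

\title{A Short Proof of the Structure Theorem for Stacks of Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nontrivial finite diagonalizable group scheme over $\Z$.
Tonini proved that the stack $\GCov$ of ramified $G$-covers is flat
with geometrically connected fibers, smooth for exactly three groups,
and reducible when $|G|\geq8$ and $G\not\simeq(\mu_2)^3$. We give a
shorter proof, in which both the singularities and the reducibility
come from algebras whose maximal ideal has cube zero. We also reprove
his parametrization of the smooth locus of the main component and of
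the covers with two generators. For the latter, one lemma on staircases
in the plane replaces the classification of the algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a nontrivial finite diagonalizable group scheme over $\Z$,
with character group $M$. A \emph{$G$-cover} of a scheme $Y$ is a finite
$Y$-scheme with a $G$-action whose algebra of functions is locally the
regular representation. Equivalently, it is the spectrum of a graded
$\mathcal O_Y$-algebra
\[
\alA=\bigoplus_{m\in M}\alA_m,\qquad \alA_0=\mathcal O_Y,\quad
\alA_m\text{ invertible}.
\]
Normal abelian covers of smooth varieties were described by Pardini
\cite{Par}. The stack $\GCov$ of all $G$-covers was introduced by Tonini
\cite{Ton}. It is closely related to the equivariant Hilbert scheme
$\Hilb$ of \cite{Nak,HS}, which classifies $G$-covers embedded in the
representation $\A^r$ of weights $\underline m=m_1,\dots,m_r$.

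Our first aim is a simpler proof of the structure theorem of \cite{Ton}.

\begin{thm*}[\ref{thm:structure}]
The stack $\GCov$ has the following properties.
\begin{itemize}
\item It is flat and of finite type over $\Z$, and its geometric fibers
are connected.
\item It is smooth exactly when $G$ is $\mu_2$, $\mu_3$ or
$\mu_2\times\mu_2$.
\item For $G\simeq\mu_4$ it is normal.
\item For $|G|\geq8$ and $G\not\simeq(\mu_2)^3$ it is reducible, and so
are all its fibers.
\end{itemize}
The same holds for $\Hilb$ when every nonzero element of $M$ occurs in
$\underline m$.
\end{thm*}

In a homogeneous basis a cover is given by constants $\psi_{m,n}$ with
$v_mv_n=\psi_{m,n}v_{m+n}$. If every product of three basis vectors of
nonzero degree vanishes, associativity is automatic. We use this remark
twice.

For reducibility, Tonini writes down a cubic binomial in the
$\psi_{m,n}$ that vanishes on torsors. He shows that it is not nilpotent
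by eliminating variables from the associativity equations and studying
which monomials the new equations can rewrite \cite[3.11, 3.16]{Ton}. We
keep his binomial and evaluate it at an algebra with three nontrivial
products, where it equals $1$. One choice of degrees serves for all
groups of exponent at least $4$. For smoothness, he uses unique
factorization in smooth toric rings and finds a suitable relation in
each of four kinds of groups \cite[3.18]{Ton}. We count the algebras
with a single nontrivial product, which give too many tangent vectors.
The arguments for flatness, connectedness and the groups of order at
most $4$ are already short in \cite{Ton}, and ours are essentially the
same.

The other principal results of \cite{Ton} concern the main component
$\stZ_G$, the closure of the stack $\BG$ of torsors. Every finite set
$\uE$ of \emph{rays}, that is, of normalized symmetric $2$-cocycles
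$M\times M\to\N$, gives a smooth stack $\stF_\uE$ and a map
$\pi_\uE\colon\stF_\uE\to\stZ_G$. Locally a lift to $\stF_\uE$ is a
factorization
\[
\psi_{m,n}=\lambda_{m,n}\prod_{\E\in\uE}z_\E^{\E_{m,n}},
\]
where $\lambda$ defines a torsor. Let $U_r$ be the locus of covers that
are generated by at most $r$ homogeneous elements together with their
homogeneous units, and let $\T$ be the torus that rescales the $v_m$.
Extremal and smooth rays are defined in Section \ref{sec:smooth}.

\begin{thm*}[\ref{thm:smoothlocus}, \ref{thm:htwo}]
We have $\stZ_G^\sm=[X_G/\T]$ for a smooth toric variety $X_G$ over
$\Z$. If $\uE$ is a set of extremal rays containing the smooth ones,
then $\pi_\uE$ is an isomorphism over $\stZ_G^\sm$. Moreover
$U_2\subseteq\stZ_G^\sm$, and there are explicit sets $\ud\subseteq\uz$
of smooth extremal rays giving isomorphisms
\[
\pi_\uz^{-1}(U_2)\iso U_2,\qquad
\pi_\ud^{-1}(U_1)=\pi_\uz^{-1}(U_1)\iso U_1 .
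\]
\end{thm*}

The statement on $\stZ_G^\sm$ is toric geometry, and we condense the
argument of \cite[Section 2]{Ton}. The statement on $U_2$ has the
longest proof in that paper. It goes through a classification of the
algebras with two generators over a field and an induction on the record
values of the residues of $q\beta$ modulo $N$
\cite[Sections 4.1--4.4]{Ton}. We need neither. A monomial basis of such
an algebra is an L-shaped region, and its three corners give three
relations. These determine the multiplication over any ring.

All the statements above are Tonini's. Apart from the treatment in his
thesis \cite[Chapter 3]{Thesis}, which is essentially the same, we know
no other proof of them. Our tools have been used elsewhere. Algebras
whose maximal ideal has cube zero are a standard source of extra
components \cite{Poo}, and explicit points outside the main component of
an equivariant Hilbert scheme appear in \cite{CMT}. The cone of rays is
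the group cone of \cite{KO}, and \cite[Example 3.13]{BGOW} amounts to a
cube zero algebra outside $\stZ_{\mu_8}$. Monomial bases are Nakamura's
$G$-graphs \cite{Nak}; for Hilbert schemes of the plane see
\cite{Kid,MT}. The L-shape goes back to Wong and Coppersmith \cite{WC}
(see also \cite{SS}), and staircases describe faces of the group cone of
a cyclic group in \cite{BMO}. The three relations themselves occur in
\cite[4.28]{Ton}, as the outcome of the classification. No result of
\cite{Ton} or of these papers is used in our proofs.

\subsection*{Table of contents.}

\emph{Section 1} presents $\GCov$ as a quotient of an affine scheme by a
torus.

\emph{Section 2} proves the structure theorem.

\emph{Section 3} treats the maps $\pi_\uE$, the smooth locus of $\stZ_G$
and lifting from codimension $1$.

\emph{Section 4} describes $U_1$ and $U_2$.

We do not revisit the results of \cite{Ton} on groups that are not
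diagonalizable, or its applications to normal and normal crossing
covers.

\section*{Notations}

Rings are commutative and $k$ denotes a field. We have $0\in\N$ and
$0^0=1$. The standard basis of $\Z^r$ is
$\varepsilon_1,\dots,\varepsilon_r$, and
$s^u=s_1^{u_1}\cdots s_r^{u_r}$ for $u\in\N^r$. A \emph{pair} $\{m,n\}$
is unordered and may have $m=n$.

\section{$G$-covers and their multiplications}

This section reduces the structure theorem to statements about an affine
scheme. The presentation is the one of \cite[Section 3.1]{Ton}.

\begin{defn}
A \emph{multiplication} over a ring $R$ is a family
$\psi=(\psi_{m,n})_{m,n\in M}$ in $R$ such that
\begin{equation}\label{eq:psi}
\psi_{m,n}=\psi_{n,m},\qquad\psi_{m,0}=1,\qquad
\psi_{m,n}\psi_{m+n,t}=\psi_{n,t}\psi_{m,n+t}.
\end{equation}
We write $X$ for the affine scheme of multiplications and $X^\circ$ for
the open subscheme where all the $\psi_{m,n}$ are invertible.
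\end{defn}

The equations say that $v_mv_n=\psi_{m,n}v_{m+n}$ makes
$A_\psi=\bigoplus_mRv_m$ a commutative algebra with $v_0=1$. The
homogeneous bases of a cover with $v_0=1$ form a torsor under
$\T=\Gm^{M\setminus\{0\}}$, so
\[
\GCov=[X/\T].
\]
A cover is a $G$-torsor if and only if all the maps
$\alA_m\otimes\alA_n\to\alA_{m+n}$ are isomorphisms
\cite[Expos\'e VIII, 4.1]{SGA3}. Thus $\BG=[X^\circ/\T]$.

Let $K$ be the kernel of the map $\Z^M/\langle e_0\rangle\to M$,
$e_m\mapsto m$. It is free of rank $|M|-1$. Let $K_+\subseteq K$ be the
monoid generated by the elements
\[
\kappa_{m,n}=e_m+e_n-e_{m+n}.
\]

\begin{lem}\label{lem:torus}
We have $X^\circ=\Spec\Z[K]$, and its schematic closure in $X$ is
$Z=\Spec\Z[K_+]$. In particular $\stZ_G=[Z/\T]$.
\end{lem}

\begin{proof}
Modulo the $\kappa_{m,n}$, the map $m\mapsto e_m$ is additive and
inverse to $e_m\mapsto m$. So the $\kappa_{m,n}$ generate $K$. They
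satisfy \eqref{eq:psi}, written additively, so a homomorphism $K\to R^*$
gives a point of $X^\circ(R)$. Conversely, if $\psi\in X^\circ(R)$, the
$v_m$ are units of $A_\psi$, and the homomorphism $e_m\mapsto v_m$ sends
$\kappa_{m,n}$ to $\psi_{m,n}$. Finally, the image of
$\mathcal O(X)\to\Z[K]$ is $\Z[K_+]$.
\end{proof}

\begin{lem}\label{lem:atlas}
If every nonzero element of $M$ occurs in $\underline m$, both maps
\[
X\longrightarrow\GCov\longleftarrow\Hilb
\]
are smooth, surjective and of finite type, with geometrically
irreducible fibers.
\end{lem}

\begin{proof}
The first map is a $\T$-torsor. An equivariant closed immersion of
$\Spec\alA$ in $\A^r$ is a section of $\bigoplus_i\alA_{m_i}$ whose
components generate the algebra $\alA$. So $\Hilb$ is open in a vector
bundle over $\GCov$. It meets every fiber, because a homogeneous basis
generates the algebra.
\end{proof}

\section{The structure of $\GCov$}

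We now study $X$. Let $o$ be the multiplication with $o_{m,n}=0$ for all
$m,n\neq0$.

\begin{prop}\label{prop:connected}
The scheme $X$ is flat and of finite type over $\Z$. For every field
$k$, the scheme $X_k$ is connected and $o$ lies in the closure of
$X^\circ_k$.
\end{prop}

\begin{proof}
Each equation in \eqref{eq:psi} equates two monomials. So
$\mathcal O(X)$ is the algebra of a finitely generated monoid, and is a
free $\Z$-module. Assume, as we may, that $k$ is algebraically closed,
and let $\psi\in X(k)$. Rescaling all the $v_m$ with $m\neq0$ by $\tau$
multiplies each $\psi_{m,n}$ with $m,n\neq0$ by $\tau$ or $\tau^2$.
This gives a map $\A^1_k\to X_k$ with $1\mapsto\psi$ and $0\mapsto o$.
If $\psi\in X^\circ(k)$, it sends $\Gm$ into $X_k^\circ$.
\end{proof}

The next lemma supplies all the other points of $X$ that we need.

\begin{lem}\label{lem:cube}
Let $P$ be a set of pairs of nonzero elements of $M$. Assume that the
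sum of each pair in $P$ is nonzero and is not an entry of any pair in
$P$. Give arbitrary values to the $\psi_{m,n}$ with $\{m,n\}\in P$, set
$\psi_{m,0}=\psi_{0,m}=1$, and set all the other constants to $0$. Then
$\psi$ is a multiplication.
\end{lem}

\begin{proof}
Let $m,n,t\neq0$. If $\{m,n\}\notin P$ then $v_mv_n=0$, and otherwise
$v_{m+n}v_t=0$. So the product of $v_m,v_n,v_t$ is zero however it is
bracketed.
\end{proof}

\subsection{Reducibility.}

\begin{prop}\label{prop:reducible}
If $|M|\geq8$ and $M\not\simeq(\Z/2\Z)^3$, there is a $\T$-stable open
subscheme of $X$ that is disjoint from $X^\circ$ and has a $\Z$-point.
\end{prop}

\begin{proof}
Take distinct $a_1,a_2,a_3\in M$ and a nonzero $d\in M$. With indices
modulo $3$, put
\[
b_i=a_i+d,\qquad n_i=a_i+b_{i+1}=a_{i+1}+b_i,\qquad
F=\prod_{i=1}^3\psi_{a_i,b_{i+1}}-\prod_{i=1}^3\psi_{a_{i+1},b_i}.
\]
Pairing the factors of $\prod_iv_{a_i}v_{b_i}$ in two ways gives
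$Fv_{n_1}v_{n_2}v_{n_3}=0$. So $F$ vanishes on $X^\circ$. Its two terms
have the same weight under $\T$, so the open set $\{F\neq0\}$ is
$\T$-stable.

Suppose that
\begin{equation}\label{eq:disjoint}
\text{all $a_i,b_i,n_i$ are nonzero, and no $n_i$ equals an $a_j$ or a
$b_j$.}
\end{equation}
Apply Lemma \ref{lem:cube} to the three pairs $\{a_i,b_{i+1}\}$, giving
each the value $1$. The $n_i$ are distinct because the $a_i$ are, so
$\{a_1,b_2\}$ is the only one of these pairs with sum $n_1$. The pair
$\{a_2,b_1\}$ has sum $n_1$ and does not contain $a_1$. Hence
$\psi_{a_2,b_1}=0$ and $F(\psi)=1$.

It remains to arrange \eqref{eq:disjoint}. If $M$ has an element $x$ of
order at least $4$, use $|M|\geq8$ to choose
$y\notin\{0,\pm x,\pm2x,\pm3x\}$, and take the first row below.
Otherwise $M$ is a vector space of dimension at least $2$ over
$\mathbb F_3$, or at least $4$ over $\mathbb F_2$. Then take the second
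or the third row, with $x,y$ or $x_1,x_2,x_3,y$ linearly independent.
\[
\begin{array}{c|c|c|c}
a_1,\ a_2,\ a_3 & d & b_1,\ b_2,\ b_3 & n_1,\ n_2,\ n_3\\ \hline
-x,\ x,\ y-x & 2x & x,\ 3x,\ y+x & 2x,\ y+2x,\ y\\
-x,\ x,\ y & y-x & x+y,\ y,\ -x-y & y-x,\ -y,\ x-y\\
x_i & y & x_i+y & x_i+x_{i+1}+y
\end{array}
\]
In the first row, every element or difference that is required to be
nonzero has the form $jx$ with $0<|j|\leq3$, or $\pm y+jx$ with
$|j|\leq3$. In the other rows the conditions are read off from the
coordinates.
\end{proof}

\subsection{Smoothness.}

\begin{prop}\label{prop:smooth}
The scheme $X$ is smooth over $\Z$ if and only if $M$ is $\Z/2\Z$,
$\Z/3\Z$ or $(\Z/2\Z)^2$. It is normal if $M=\Z/4\Z$.
\end{prop}

\begin{proof}
Put $N=|M|$ and let $\nu$ be the number of $m\in M$ with $2m\neq0$.
There are $((N-1)(N-2)+\nu)/2$ pairs $\{m,n\}$ with $m,n,m+n\neq0$. By
Lemma \ref{lem:cube}, applied to one pair at a time, $X_k$ contains the
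corresponding coordinate axes through $o$. On the other hand $o$ lies on
the closure of the open torus $X_k^\circ$, which is an irreducible
component of dimension $N-1$. If $X_k$ is smooth at $o$, there are
therefore at most $N-1$ axes. This means
\[
(N-1)(N-4)+\nu\leq0 ,
\]
so $N\leq3$, or $N=4$ and $\nu=0$.

We now compute $X$ for $N\leq4$. Associativity is automatic on a triple
of degrees that contains $0$ or has three equal entries. The triples
$(a,a,b)$ give
\begin{equation}\label{eq:aab}
\psi_{a,a}\psi_{2a,b}=\psi_{a,b}\psi_{a,a+b}\qquad(a,b\neq0,\ a\neq b),
\end{equation}
and for $N=4$ there is also the triple of the three nonzero elements.

For $\Z/2\Z$ there is no condition, so $X=\A^1$. For $\Z/3\Z$ the only
condition is $\psi_{1,2}=\psi_{1,1}\psi_{2,2}$, so $X=\A^2$. For
$(\Z/2\Z)^2=\{0,a,b,c\}$, equation \eqref{eq:aab} reads
$\psi_{a,a}=\psi_{a,b}\psi_{a,c}$. Every bracketing of $v_av_bv_c$ then
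equals $\psi_{a,b}\psi_{a,c}\psi_{b,c}$, so $X=\A^3$.

For $\Z/4\Z$, the triple $(1,2,3)$ and the equations \eqref{eq:aab} with
$b\neq2$ amount to
\[
\psi_{1,3}=\psi_{1,1}\psi_{2,3}=\psi_{3,3}\psi_{1,2},\qquad
\psi_{2,2}=\psi_{1,2}\psi_{2,3}.
\]
These imply the two equations with $b=2$, namely
$\psi_{1,1}\psi_{2,2}=\psi_{1,2}\psi_{1,3}$ and
$\psi_{3,3}\psi_{2,2}=\psi_{2,3}\psi_{1,3}$. So $X$ is the hypersurface
$\psi_{1,1}\psi_{2,3}=\psi_{3,3}\psi_{1,2}$ in $\A^4$. It is smooth over
$\Z$ outside a subset of codimension $3$, hence normal by Serre's
criterion.
\end{proof}

\begin{thm}\label{thm:structure}
Let $\mathcal Y$ be $\GCov$, or $\Hilb$ with every nonzero element of
$M$ occurring in $\underline m$. Then $\mathcal Y$ is flat and of finite
type over $\Z$, with geometrically connected fibers. It is smooth if and
only if $G\simeq\mu_2,\mu_3,\mu_2\times\mu_2$, and it is normal if
$G\simeq\mu_4$. If $|G|\geq8$ and $G\not\simeq(\mu_2)^3$, then
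$\mathcal Y\times S$ is reducible for every nonempty scheme $S$.
\end{thm}

\begin{proof}
Flatness, finite type, smoothness and normality pass in both directions
along the maps of Lemma \ref{lem:atlas}. So does connectedness of the
geometric fibers over $\Z$, since these maps are open and surjective
with geometrically connected fibers. Propositions \ref{prop:connected}
and \ref{prop:smooth} now give all the claims but the last. For that
one, $X^\circ$ and the open set of Proposition \ref{prop:reducible}
define disjoint open substacks of $\GCov$. Their inverse images in
$\mathcal Y\times S$ are nonempty.
\end{proof}

\section{The smooth locus of the main component $\stZ_G$}\label{sec:smooth}

In this section we cover $\stZ_G^\sm$ by charts over which the maps
$\pi_\uE$ are isomorphisms. The definitions are those of
\cite[Section 2]{Ton}.

A \emph{ray} is a homomorphism $\E\colon K\to\Z$ such that
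$\E_{m,n}=\E(\kappa_{m,n})\geq0$ for all $m,n$. Its support is
$\Supp\E=\{\kappa\in K_+\mid\E(\kappa)>0\}$. A nonzero ray is
\emph{indecomposable} if it is not a sum of two nonzero rays. It is
\emph{extremal} if it is surjective and its support is minimal among the
supports of nonzero rays. The extremal rays are the primitive generators
of the edges of the cone dual to $K_+$, so they are finite in number. An
extremal ray is \emph{smooth} if the multiplication
$0^\E=(0^{\E_{m,n}})$ lies in the smooth locus of $Z$ over $\Z$.

Let $\uE$ be a finite set of rays. For $z\in\A^\uE(R)$ and
$\lambda\in X^\circ(R)$, the monoid map
\[
\lambda z^\uE\colon K_+\to R,\qquad
\kappa\mapsto\lambda(\kappa)\prod_{\E\in\uE}z_\E^{\E(\kappa)}
\]
is a point of $Z(R)$. It is invariant under the action
$(z,\lambda)\mapsto(\tau z,\lambda\tau^{-\uE})$ of $\tau\in\Gm^\uE$, and
equivariant for the action of $\T$ on $\lambda$. This defines
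\[
\pi_\uE\colon\stF_\uE=[(\A^\uE\times X^\circ)/(\Gm^\uE\times\T)]
\longrightarrow\stZ_G .
\]
An object of $\stF_\uE$ consists of invertible sheaves $\mathcal L_m$
($m\neq0$) and $\mathcal M_\E$, sections $z_\E$ of $\mathcal M_\E$, and
isomorphisms
$\mathcal L^{\otimes\kappa}\simeq\bigotimes_\E\mathcal M_\E^{\otimes\E(\kappa)}$
that are multiplicative in $\kappa\in K$. For $\sigma\subseteq\uE$ we
identify $\stF_\sigma$ with the open substack of $\stF_\uE$ where $z_\E$
is invertible for all $\E\notin\sigma$.

\begin{defn}\label{def:smoothset}
Let $\sigma=\{\E^1,\dots,\E^q\}$ be a set of rays and put
$W_\sigma=\bigcap_i\Ker\E^i$. We call $\sigma$ \emph{smooth} if
\begin{itemize}
\item[(i)] there are $\kappa_1,\dots,\kappa_q\in K_+$ with
$\E^i(\kappa_j)=\delta_{i,j}$;
\item[(ii)] $W_\sigma$ is generated by the $\kappa_{m,n}$ that it
contains.
\end{itemize}
Let $X_\sigma\subseteq X$ be the open subscheme where $\psi_{m,n}$ is
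invertible for all $\kappa_{m,n}\in W_\sigma$. Put
$Z_\sigma=Z\cap X_\sigma$ and $\stZ_\sigma=[Z_\sigma/\T]$.
\end{defn}

\begin{prop}\label{prop:chart}
Let $\sigma$ be a smooth set.
\begin{enumerate}
\item We have $Z_\sigma=\Spec\Z[W_\sigma\oplus\bigoplus_i\N\kappa_i]$,
and $\pi_\sigma\colon\stF_\sigma\to\stZ_\sigma$ is an isomorphism.
\item The elements of $\sigma$ are smooth extremal rays. An extremal or
indecomposable ray that vanishes on $W_\sigma$ belongs to $\sigma$.
\item If $\uE\supseteq\sigma$ is a finite set of extremal or
indecomposable rays, then $\pi_\uE^{-1}(\stZ_\sigma)=\stF_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (i) we have $K=W_\sigma\oplus\bigoplus_i\Z\kappa_i$, with the
$\E^i$ as coordinates on the second summand. So $K_+$ is contained in
$W_\sigma\oplus\bigoplus_i\N\kappa_i$. By (ii), inverting the
$\kappa_{m,n}\in W_\sigma$ yields this whole monoid. Every $(z,\lambda)$
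is moved by a unique $\tau\in\Gm^\sigma$ to a point with
$\lambda(\kappa_i)=1$ for all $i$. At such a point, $\lambda z^\sigma$
equals $\lambda$ on $W_\sigma$ and $z_i$ on $\kappa_i$. Hence
$(\A^\sigma\times X^\circ)/\Gm^\sigma\to Z_\sigma$ is an isomorphism.

(2) A ray $\D$ that vanishes on $W_\sigma$ equals
$\sum_i\D(\kappa_i)\E^i$. In particular, by (ii), a ray with support in
$\Supp\E^i$ is a multiple of $\E^i$. So $\E^i$ is extremal, and it is
smooth because $0^{\E^i}$ lies in the smooth scheme $Z_\sigma$. Now let
$\D\neq0$ vanish on $W_\sigma$, and choose $i$ with $\D(\kappa_i)>0$.
Then $\D-\E^i$ is a ray. If $\D$ is indecomposable, this ray is zero. If
$\D$ is extremal, then $\Supp\D=\Supp\E^i$. So $\D$ is a surjective
multiple of $\E^i$, that is, $\D=\E^i$.

(3) Both sides are open substacks, and $\supseteq$ is clear. If
$z_\D=0$ at a point over $\stZ_\sigma$, then $\D_{m,n}=0$ whenever
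$\kappa_{m,n}\in W_\sigma$. So $\D\in\sigma$ by (ii) and (2).
\end{proof}

\begin{thm}\label{thm:smoothlocus}
The smooth locus $X_G$ of $Z$ is the union of the $Z_\sigma$ over all
smooth sets $\sigma$. It is a toric variety over $\Z$ with torus
$\Spec\Z[K]$, and $\stZ_G^\sm=[X_G/\T]$. If $\uE$ is a finite set of
extremal or indecomposable rays containing the smooth extremal ones,
then
\[
\bigcup_\sigma\stF_\sigma=\pi_\uE^{-1}(\stZ_G^\sm)\iso\stZ_G^\sm .
\]
\end{thm}

\begin{proof}
Let $\psi\colon K_+\to k$ be a geometric point of $X_G$. Let $W$ be the
group generated by the $\kappa_{m,n}$ with $\psi_{m,n}\neq0$, and put
$S=K_++W$. Then $\Spec k[S]$ is an open neighborhood of $\psi$ in $Z_k$,
and the extension of $\psi$ to $S$ is nonzero exactly on $W$. So $W$ is
the group of units of $S$. The monomials in $S\setminus W$ span an ideal
$\mathfrak p$ that vanishes at $\psi$, and $k[S]/\mathfrak p=k[W]$.

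The monoid $S/W$ is finitely generated and cancellative and has no
nonzero units. It is therefore generated by its indecomposable elements.
Lift these to $\kappa_1,\dots,\kappa_q\in K_+$. Their monomials form a
$k[W]$-basis of $\mathfrak p/\mathfrak p^2$. Since $\Spec k[S]$ and
$\Spec k[W]$ are both smooth at $\psi$, we get $q=\rk K-\rk W$. As $W$
and the $\kappa_i$ generate $K$, it follows that
$K=W\oplus\bigoplus_i\Z\kappa_i$. The coordinates along the $\kappa_i$
are nonnegative on $S$, so they form a smooth set $\sigma$ with
$W_\sigma=W$. Thus $\psi\in Z_\sigma$.

The cone spanned by $\sigma$ is the face orthogonal to $W_\sigma$ in the
cone dual to $K_+$. These cones and their faces therefore form a fan,
whose toric variety is $\bigcup_\sigma Z_\sigma$. The remaining claims
follow from Proposition \ref{prop:chart}.
\end{proof}

\begin{cor}\label{cor:codim}
Let $U$ be a union of substacks $\stZ_\sigma$, and let $\uE$ be a set of
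extremal rays containing these smooth sets $\sigma$. Let $Y$ be a
locally noetherian, locally factorial scheme. A $G$-cover of $Y$ whose
fibers at the points of codimension at most $1$ lie in $U$ lifts to
$\stF_\uE(Y)$, uniquely up to a unique isomorphism.
\end{cor}

\begin{proof}
The map $Y\to\GCov$ factors through $\stZ_G$, because $Y$ is reduced and
its generic points map there. The inverse image $Y'$ of $U$ is thus
open, with complement of codimension at least $2$. Over $Y'$ there is a
unique lift, by Proposition \ref{prop:chart}. Since $Y$ is locally
factorial, invertible sheaves and their homomorphisms extend uniquely
from $Y'$ to $Y$. The objects and arrows of $\stF_\uE$ and $\GCov$
consist of such sheaves and homomorphisms, subject to identities. So
they extend uniquely too.
\end{proof}

\section{The locus $h\leq2$}

Let $A=A_\psi$ be a cover of a field. The $m$ for which $v_m$ is a unit
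form a subgroup $H_A$ of $M$. Put $C_A=\bigoplus_{m\in H_A}A_m$, and let
$h(A)$ be the least number of homogeneous generators of the
$C_A$-algebra $A$. The ideal $I=\bigoplus_{m\notin H_A}A_m$ is
nilpotent, so $h(A)$ is the rank of the free $C_A$-module $I/I^2$. This
is the invariant of \cite[3.27]{Ton}, and it does not change under field
extensions. We set $U_r=\{h\leq r\}$. Our aim is to cover $U_1$ and
$U_2$ by explicit charts $\stZ_\sigma$.

\subsection{Staircases.}

A \emph{staircase} is a subset $\Gamma\subseteq\N^r$ such that
$u+u'\in\Gamma$ with $u,u'\in\N^r$ implies $u\in\Gamma$.

\begin{defn}
A \emph{frame} $p$ of rank $r\leq2$ is one of the following lists of $r$
vectors in $\Z^r$: the empty list; an integer $p_1=a\geq2$; two vectors
\[
p_1=(a,-b),\quad p_2=(-c,d),\qquad a,d\geq2,\quad0\leq b<d,\quad0\leq c<a.
\]
Let $L_p$ be the lattice spanned by $p$. The \emph{steps} of $p$ are the
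$p_i$ and, if $r=2$, the vector $p_1+p_2$. Let $\Gamma_p$ be the set of
$u\in\N^r$ from which no step can be subtracted without leaving $\N^r$.
\end{defn}

For $r=1$ we get $\Gamma_p=[0,a)$. For $r=2$ we get the L-shape
\[
\Gamma_p=\bigl([0,a)\times[0,d)\bigr)\setminus
\bigl([a-c,a)\times[d-b,d)\bigr),
\]
which has $ad-bc$ elements. In every rank, $\Gamma_p$ is a staircase
that contains the $\varepsilon_i$, and $|\Gamma_p|=[\Z^r:L_p]$.

\begin{lem}\label{lem:L}
Let $r\leq2$.
\begin{enumerate}
\item The staircase $\Gamma_p$ is a set of representatives for
$\Z^r/L_p$. Every $u\in\N^r$ can be brought to its representative by
subtracting steps without leaving $\N^r$.
\item Let $\Gamma\subseteq\N^r$ be a finite staircase that contains the
$\varepsilon_i$ and is a set of representatives for a quotient
$\Z^r/L$. Then $(\Gamma,L)=(\Gamma_p,L_p)$ for a unique frame $p$.
\end{enumerate}
\end{lem}

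\begin{proof}
Both claims are clear for $r\leq1$, so let $r=2$.

(1) The form $(b+d)u_1+(a+c)u_2$ is nonnegative on $\N^2$ and equals
$ad-bc>0$ on $p_1$ and $p_2$. So the subtractions must stop, and they
stop in $\Gamma_p$. Every class meets $\N^2$, hence meets $\Gamma_p$,
and it does so once because $|\Gamma_p|$ is the index.

(2) Let $u$ be a minimal element of $\N^2\setminus\Gamma$, with
representative $u'\in\Gamma$. If $u_i>0$ then $u_i'=0$, since otherwise
$u-\varepsilon_i$ and $u'-\varepsilon_i$ would be distinct congruent
elements of $\Gamma$.

Let $(a,0)$ and $(0,d)$ be the first points outside $\Gamma$ on the two
axes. Their representatives therefore have the form $(0,b)$ and $(c,0)$.
This gives a frame $p$ with $L_p\subseteq L$, and it is the only
possible one. The point $p_1+p_2\neq0$ is congruent to $0$, so it is not
in $\Gamma$. Hence $\Gamma\subseteq\Gamma_p$.

Suppose that $u$ is minimal in $\Gamma_p\setminus\Gamma$. Both its
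coordinates are positive, so its representative is $0$. By symmetry we
may assume $u_1<a-c$. Then $u-p_2\in L$ says that the distinct points
$(u_1+c,0)$ and $(0,d-u_2)$ of $\Gamma$ are congruent, a contradiction.
So $\Gamma=\Gamma_p$, and comparing indices gives $L=L_p$.
\end{proof}

\subsection{Smooth rays for $h\leq2$.}

\begin{defn}
A \emph{datum} of rank $r$ is a couple $\chi=(p,\phi)$, where $p$ is a
frame of rank $r$ and $\phi\colon M\to\Z^r/L_p$ is a surjective
homomorphism. Let $\gamma(m)\in\Gamma_p$ be the representative of
$\phi(m)$, and define $\sigma_\chi=\{\E^1,\dots,\E^r\}$ by
\[
\gamma(m)+\gamma(n)-\gamma(m+n)=\sum_i\E^i_{m,n}\,p_i .
\]
Let $\ud$ be the union of the $\sigma_\chi$ over the data of rank $1$,
and $\uz$ the union over all data.
\end{defn}

The linear map $e_m\mapsto\gamma(m)$, again written $\gamma$, sends $K$
into $L_p$, and the $\E^i$ are its coordinates there. They are rays by
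Lemma \ref{lem:L}(1). In rank $1$, the number $\E^1_{m,n}$ is the carry
in the addition of $\phi(m)$ and $\phi(n)$ modulo $a$. These are the
exponents used by Pardini \cite{Par}.

\begin{prop}\label{prop:normalform}
Let $\chi$ be a datum of rank $r$ and $\sigma=\sigma_\chi$. Then
$\sigma$ is smooth, $X_\sigma=Z_\sigma$ as schemes, and $h\leq r$ on
$X_\sigma$.
\end{prop}

\begin{proof}
We write the proof for $r=2$. For smaller $r$, omit the vectors and
relations that do not exist. Put $H=\Ker\phi$ and choose $m_i$ with
$\gamma(m_i)=\varepsilon_i$. For $u\in\Z^2$ put $[u]=u_1m_1+u_2m_2$, and
for $m\in M$ put $\bar m=m-[\gamma(m)]\in H$.

By definition, $\kappa_{m,n}\in W_\sigma$ if and only if
$\gamma(m)+\gamma(n)\in\Gamma_p$. In this case we say that $m+n$ has
\emph{no carry}. Sums in $H$ have no carry. Since $\Gamma_p$ is a
staircase, $m$ is reached from $\bar m$ by adding $\gamma_i(m)$ copies
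of each $m_i$, one at a time, with no carry.

The elements $\kappa_1=\kappa_{m_1,(a-1)m_1}$ and
$\kappa_2=\kappa_{m_2,(d-1)m_2}$ satisfy $\gamma(\kappa_i)=p_i$. This
gives condition (i) of Definition \ref{def:smoothset}. Modulo the
$\kappa_{m,n}$ with no carry, the map $n\mapsto e_n$ is additive on $H$,
and $e_m\equiv e_{\bar m}+\sum_i\gamma_i(m)e_{m_i}$. So any $\kappa\in K$
with $\gamma(\kappa)=0$ is congruent to some $e_n$ with $n\in H$. Then
$e_n\in K$, so $n=0$. This gives (ii).

Now let $\psi\in X_\sigma(R)$, for any ring $R$. Put $A=A_\psi$,
$C=\bigoplus_{n\in H}A_n$ and $s_i=v_{m_i}$. A sum with no carry has an
invertible structure constant. So the $v_n$ with $n\in H$ are units, and
\[
v_m=g_ms^{\gamma(m)}\quad\text{for a unit $g_m\in C$ of degree $\bar m$.}
\]
Thus the $s^u$ with $u\in\Gamma_p$ form a $C$-basis of $A$. In
particular $h(A)\leq r$ if $R$ is a field. Comparing degrees, we find
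$t_i\in C$ of degree $[p_i]$, and $t\in C$, such that
\begin{equation}\label{eq:corners}
s_1^a=t_1s_2^b,\qquad s_2^d=t_2s_1^c,\qquad s_1^{a-c}s_2^{d-b}=t .
\end{equation}
Multiplying the third relation by the basis element $s_1^c$ gives
$ts_1^c=t_1s_2^d=t_1t_2s_1^c$, so $t=t_1t_2$. Subtracting a step $p_1$,
$p_2$ or $p_1+p_2$ from the exponent of a monomial therefore takes out a
factor $t_1$, $t_2$ or $t_1t_2$. Lemma \ref{lem:L}(1), applied to
$\gamma(m)+\gamma(n)$, now gives
\[
\psi_{m,n}=g_mg_ng_{m+n}^{-1}\prod_it_i^{\E^i_{m,n}} .
\]
Write $t_i=z_iv_{[p_i]}$ with $z_i\in R$. The elements
\[
\lambda(\kappa_{m,n})=g_mg_ng_{m+n}^{-1}\prod_iv_{[p_i]}^{\E^i_{m,n}}
\]
are units of degree $0$. They define a homomorphism
$\lambda\colon K\to R^*$, because $e_m\mapsto g_m$ and the $\E^i$ are
homomorphisms. So $\psi=\lambda z^\sigma$ lies in $Z(R)$.
\end{proof}

\begin{prop}\label{prop:lex}
Let $\psi\in X(k)$ and suppose that $h(A_\psi)=r\leq2$. Then
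$\psi\in X_{\sigma_\chi}$ for a datum $\chi$ of rank $r$.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_r$ be homogeneous generators of $A=A_\psi$ over $C_A$.
Each $v_m$ is a homogeneous unit times a monomial in them. So their
degrees give an isomorphism $\Z^r/L\simeq M/H_A$ for some $L$, and each
class modulo $L$ contains a $u\in\N^r$ with $s^u\neq0$. Let $\Gamma$
consist of the lexicographically least such $u$ in each class.

Two nonzero monomials with congruent exponents differ by a unit. Suppose
that $u+u'\in\Gamma$ and $u\notin\Gamma$. Replacing $u$ by its
representative then gives a smaller exponent in the class of $u+u'$
whose monomial is still nonzero, which is impossible. So $\Gamma$ is a
staircase. Its monomials span $A$ over $C_A$, so it contains every
$\varepsilon_i$, by minimality of $r$. Lemma \ref{lem:L}(2) gives a
frame $p$, and we take for $\phi$ the map $M\to M/H_A\simeq\Z^r/L$. As
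$v_m$ is a unit multiple of $s^{\gamma(m)}$, we have $v_mv_n\neq0$
whenever $\gamma(m)+\gamma(n)\in\Gamma$.
\end{proof}

\begin{thm}\label{thm:htwo}
For $r\leq2$, the locus $U_r$ is open in $\GCov$ and is the union of the
$\stZ_{\sigma_\chi}$ over the data $\chi$ of rank at most $r$. In
particular $U_2\subseteq\stZ_G^\sm$. The sets $\ud\subseteq\uz$ consist
of smooth extremal rays, and
\[
\bigcup_{\rk\chi\leq2}\stF_{\sigma_\chi}=\pi_\uz^{-1}(U_2)\iso U_2,
\qquad
\bigcup_{\rk\chi\leq1}\stF_{\sigma_\chi}=\pi_\ud^{-1}(U_1)
=\pi_\uz^{-1}(U_1)\iso U_1 .
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:normalform} and \ref{prop:lex}, the locus
$h\leq r$ in $X$ is the union of the open subschemes
$X_{\sigma_\chi}=Z_{\sigma_\chi}$ with $\rk\chi\leq r$. Now apply
Proposition \ref{prop:chart}.
\end{proof}

Corollary \ref{cor:codim} thus applies to $(U_1,\ud)$ and $(U_2,\uz)$,
as well as to $\stZ_G^\sm$. We finish by listing our rays without
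repetitions, which recovers \cite[4.39]{Ton}. Write $h_\E$ for the value
of $h$ at $0^\E$.

\begin{prop}
The sets $\ud$ and $\uz$ consist of all the extremal rays with
$h_\E\leq1$ and $h_\E\leq2$ respectively. Each ray of $\ud$ comes from
exactly one datum of rank $1$. The map $\chi\mapsto\E^2$ is two-to-one
from the data of rank $2$ with $b\geq2$ onto $\uz\setminus\ud$.
\end{prop}

\begin{proof}
The point $0^\E$ lies in $X_\sigma$ if and only if $\E$ vanishes on
$W_\sigma$. So the first claim follows from Theorem \ref{thm:htwo} and
Proposition \ref{prop:chart}(2). In rank $1$, the algebra of $0^{\E^1}$
is $C[s_1]/(s_1^a)$. It determines $\Ker\phi$ and the class
$\phi^{-1}(1)$ of the degree of $s_1$.

In rank $2$, the algebra $A$ of $0^{\E^2}$ is presented over $C$ by
\eqref{eq:corners}, with $t_1$ a unit and $t_2=t=0$. If $b=0$ then $s_1$
is a unit, and if $b=1$ then $s_2$ is redundant. In both cases
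$h(A)\leq1$. If $b\geq2$, the $s_i$ are nilpotent and the relations lie
in $(s_1,s_2)^2$. Then $C_A=C$ and $h(A)=2$, and the classes of $m_1$
and $m_2$ in $M/H_A$ are the degrees of $I/I^2$. Moreover $s^u\neq0$
only for $u\in\Gamma_p+\N p_1$, so $\Gamma_p$ is the lexicographic
staircase of Proposition \ref{prop:lex}. Hence $\chi$ is determined by
$\E^2$ and an ordering of these two classes.

Conversely, let $\E\in\uz\setminus\ud$. For each of the two orderings,
Proposition \ref{prop:lex} gives a datum with $\E\in\sigma_\chi$, and
the two data are distinct. In the algebra of $0^\E$ we have $s_2^d=0$.
Otherwise either $c=0$ and $s_2$ is a unit, or $c>0$ and $(0,d)$
precedes its representative $(c,0)$. So $\E(\kappa_2)>0$ and $\E=\E^2$.
Finally $b\geq2$, because $h_\E=2$.
\end{proof}

\end{document}
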